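\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Disj}{\mathit{Disj}}
\newcommand{\AM}{\mathit{AM}}
\newcommand{\MA}{\mathit{MA}}
\newcommand{\UAM}{\mathit{UAM}}
\newcommand{\SBP}{\mathit{SBP}}
\newcommand{\coNP}{\mathit{coNP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathop{\mathbf E}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}

\title{Set disjointness is hard\\ for unambiguous Arthur--Merlin communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

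\begin{document}
\maketitle

\begin{abstract}
It is a long-standing question whether \emph{set disjointness} ($\Disj$) on an $n$-element universe has an efficient \emph{Arthur--Merlin} ($\AM$) communication protocol. The classical hardness proofs for $\Disj$ examine one rectangle at a time. An $\AM$-protocol accepts a union of rectangles, and it might hide its errors in their overlaps.

We prove polynomial lower bounds for $\Disj$ that allow arbitrary overlaps on the intersecting inputs:
\begin{itemize}
\item in the \emph{unambiguous Arthur--Merlin} model ($\UAM$) of G\"o\"os, Pitassi and Watson, where every disjoint pair has exactly one proof for each outcome of the coins, $\Disj$ requires $\Omega(\sqrt n)$ bits;
\item if an $\AM$-protocol for $\Disj$ has cost $c$, bounded two-sided error, and at most $T$ proofs for every disjoint pair, then $c^3T^4\in\Omega(n)$.
\end{itemize}
In particular, $\coNP\not\subseteq\UAM$ in communication complexity. To our knowledge, no super-logarithmic bound for $\Disj$ was known in $\UAM$, even with perfect completeness.

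We show that when proofs are few, the players can find one without Merlin, and that their search hardly notices a planted intersection. The complexity of $\Disj$ in unrestricted $\AM$ remains open.
\end{abstract}

\section{Introduction}

In the \emph{set disjointness problem} ($\Disj$) Alice holds $x\subseteq[n]$, Bob holds $y\subseteq[n]$, and they should accept if $x\cap y=\emptyset$. An intersection has a proof of $\log n$ bits, but disjointness is expensive to establish in nearly every model that we can analyse. It takes $\Omega(n)$ bits with non-determinism, and also with randomness~\cite{KS92,Raz92}. In the \emph{Merlin--Arthur} model ($\MA$) a proof is given first and then verified at random, and there the complexity is $\sqrt n$ up to logarithmic factors~\cite{Kla03,AW09}.

In the \emph{Arthur--Merlin} model ($\AM$) the coins are tossed first, and the proof may depend on them. Once the coins are fixed, the protocol is a family of rectangles, one for each proof, and it accepts their union. No super-logarithmic lower bound in $\AM$ is known for any explicit function (see~\cite{Wat26} for a recent account). As $\Disj$ is complete for the communication class $\coNP$~\cite{BFS86}, its complexity in $\AM$ decides whether $\coNP\subseteq\AM$. This question was a motivation for Gavinsky's study~\cite{Gav16} of the \emph{inevitable intersection problem}, where the inputs come from two cross-intersecting families and the players must find a common element. That work was looking for hardness arguments that do not rest on the bias of a single large rectangle.

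Here is why such arguments are needed. By Razborov's lemma~\cite{Raz92}, a large rectangle holds a share of the uniquely intersecting pairs that is at least proportional to its share of the disjoint pairs. Summing over the rectangles of a cheap $\AM$-protocol, we learn that false proofs are plentiful on average. We do not learn that a typical intersecting pair has one, because the false proofs may pile up on a small set of inputs. In $\MA$ and in the larger class $\SBP$ the error can be made small enough to rule this out~\cite{Kla03,GW16}. It is also ruled out if the number of proofs is bounded on \emph{every} input, as in the limited-ambiguity protocols studied by Klauck~\cite{Kla10}.

G\"o\"os, Pitassi and Watson~\cite{GPW16} introduced a restriction of $\AM$ where the piling-up is allowed. In \emph{unambiguous $\AM$} ($\UAM$), for every outcome of the coins each yes-input has exactly one proof, while a no-input may have any number of them. They proved that the \emph{complement} of $\Disj$ requires $\Omega(n)$ bits in $\UAM$, and that $\UAM$ obeys the discrepancy bound. Gavinsky~\cite{Gav21} extended the discrepancy bound to a class that contains both $\UAM$ and $\SBP$.

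The complexity of $\Disj$ itself in $\UAM$ has remained open, and neither of the standard methods can settle it. Discrepancy gives only $\Omega(\log n)$ for $\Disj$. The corruption bound is not valid for this model, since $\UAM\not\subseteq\SBP$~\cite{GPW16,GLMWZ16}.

We prove that
\[
\UAM(\Disj)\in\Omega(\sqrt n)
\]
(Corollary~\ref{c_uam}), and so $\coNP\not\subseteq\UAM$. The order of this bound is that of the best one known in $\MA$. Behind it is a statement about rectangles (Theorem~\ref{t_uam}): if $2^{o(\sqrt n)}$ rectangles cover every disjoint pair exactly once, then their union contains almost all uniquely intersecting pairs, with respect to a natural distribution.

The method tolerates two-sided error and polynomially many proofs. If a bounded-error $\AM$-protocol for $\Disj$ has cost $c$ and at most $T$ proofs for each disjoint pair, then
\[
c^3T^4\in\Omega(n)
\]
(Corollary~\ref{c_few}). Thus $\UAM$ with two-sided error needs $\Omega(n^{1/3})$ bits, and an $\AM$-protocol of cost $n^{o(1)}$ would have to accept some disjoint pair with $n^{1/4-o(1)}$ different proofs.

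Our argument builds on three older ideas. The first is that a partition of a \emph{full} matrix into $2^c$ rectangles can be searched with $O(c^2)$ bits~\cite{AUY83,Yan91}; covers with few witnesses were treated in~\cite{KNSW94}. The second is that conditioning on a few samples removes correlations, which is known as pinning or correlation rounding~\cite{Mon08,RT12}. The third is the analysis of $\Disj$ through mixtures of product distributions and the cut-and-paste property of transcripts~\cite{Raz92,BJKS04}. What we add is a search procedure that is stable when the underlying product distribution changes in one coordinate.

We do not resolve the complexity of $\Disj$ in unrestricted $\AM$. The result of~\cite{Gav16} explains where our approach stops: the inevitable intersection problem has a cover by only $n$ rectangles, and yet finding a rectangle that contains the input takes $n^{\Omega(1)}$ bits. We also leave open whether $\UAM(\Disj)$ is linear.

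\section{Preliminaries}

We identify subsets of $[n]=\{1,\dots,n\}$ with $n$-bit strings, and $x(i)$ is the $i$-th bit of $x$. For a distribution $\mu$ and sets $A,A'$ we put $\mu(A\mid A')=\mu(A\cap A')/\mu(A')$. The total variation distance $\max_E|P(E)-Q(E)|$ is denoted by $\|P-Q\|$. Relative entropy $\KL(P\,\|\,Q)$ and mutual information $I(\cdot\,;\cdot)$ are measured in nats.

Besides the chain rule and the data processing inequality, we use the following standard facts (cf.~\cite{CT06}).

\begin{claim}\label{c_info}
\begin{enumerate}
\item[(a)] $\|P-Q\|\le\sqrt{\KL(P\,\|\,Q)/2}$ (Pinsker's inequality).
\item[(b)] If $W$ takes at most $M$ values, then $I(Z;W)\le\ln M$.
\item[(c)] If $Z_1,\dots,Z_n$ are independent, then $\sum_iI(Z_i;W)\le I(Z_1,\dots,Z_n;W)$.
\end{enumerate}
\end{claim}

\subsection*{Communication complexity}

Let $\cR=(A_j\times B_j)_{j\in[K]}$ be a family of rectangles, where $A_j,B_j\subseteq\{0,1\}^n$. We write $F$ for the union of the family. For every pair $(x,y)$, let $J(x,y)$ be the least $j$ with $(x,y)\in A_j\times B_j$, and let $J(x,y)=\bot$ if there is no such $j$.

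We say that $\cR$ has \emph{cost} $c\ge1$ if $K\le2^c$. It has \emph{ambiguity} $T\ge1$ if every \emph{disjoint} pair belongs to at most $T$ of its rectangles. Nothing is required of the intersecting pairs.

\begin{definition}[Arthur--Merlin protocols for $\Disj$]
An $\AM$-protocol of cost $c$ and ambiguity $T$ is a distribution over families of cost $c$ and ambiguity $T$. It has \emph{completeness} $\kappa$ if every disjoint pair is in $F$ with probability at least $\kappa$. It has \emph{soundness error} $\sigma$ if every intersecting pair is in $F$ with probability at most $\sigma$.

$\UAM(\Disj)$ is the least cost of a protocol with $T=1$, $\kappa=1$ and $\sigma=1/2$.
\end{definition}

Our input distributions depend on a parameter $0<q\le1/2$. A string $s\in\{\sa,\sb,*\}^n$ gives each coordinate to Alice, to Bob, or to neither of them. Let $\mu_s$ be the distribution of a set that contains each $i$ with $s(i)=\sa$ independently with probability $q$, and contains nothing else. Define $\nu_s$ in the same way for the coordinates with $s(i)=\sb$. Then $\mu_s\times\nu_s$ is supported on disjoint pairs.

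Let $\cS=\{\sa,\sb\}^n$, and let $\cS_*$ be the set of strings with exactly one $*$. For $s\in\cS_*$, replacing the $*$ by $\sa$ or by $\sb$ gives strings $s^\sa,s^\sb\in\cS$.

\begin{definition}[Input distributions]
To sample from $\lambda_0$, choose a uniformly random $s\in\cS$ and output $(X,Y)\sim\mu_s\times\nu_s$.

To sample from $\lambda_1$, choose a uniformly random $s\in\cS_*$, draw $(X,Y)\sim\mu_s\times\nu_s$ and output $(X\cup\{i\},Y\cup\{i\})$, where $i$ is the position of the $*$.
\end{definition}

The pairs drawn from $\lambda_0$ are disjoint, and those drawn from $\lambda_1$ intersect in exactly one element.

\section{Our argument}

Suppose that $\cR$ has cost $c$ and covers every disjoint pair exactly once. We want to show that $\lambda_1(F)$ is large. It would suffice to have a short protocol that finds the rectangle containing the input. The transcripts of a protocol are mutually exclusive, so they cannot pile up. A short protocol barely notices a planted intersection, so it would find a rectangle for most pairs from $\lambda_1$ as well.

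For a partition of a full matrix, such a protocol is given by the classical argument of~\cite{AUY83}. It uses the fact that two different rectangles either share no row or share no column. In our case this fails: two rectangles may overlap in a large rectangle, provided that the overlap has no disjoint pair. In other words, the overlap may be an instance of the inevitable intersection problem.

We regain the missing property by fixing $s\in\cS$, as $\cR$ does partition the support of $\mu_s\times\nu_s$. Now the players can search by sampling. Alice draws a \emph{virtual} input $Y'$ for Bob from the current conditional distribution and announces $J(x,Y')$, and Bob does the same with a virtual $X'$. A pair of different indices cannot be consistent both with an input of Alice and with an input of Bob. So, unless the true index is almost determined, one of the two announcements is noticeably correlated with it (Lemma~\ref{l_sample}). The true index has at most $c$ bits of entropy, hence $O(c)$ rounds suffice, and $O(c^2)$ bits are sent.

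The difficulty is that this protocol depends on $s$. Players who know $s$ can detect a planted intersection for free, since one of them holds an element that $s$ does not allow. We have to show that our particular protocol makes no such use of $s$. Let $i$ be the planted coordinate, and run the protocol for the string that has $*$ at $i$. If its transcript is distributed almost as when $i$ is given to Alice, then it says little about $x(i)$. If the same holds for Bob, then it says little about $y(i)$. By cut-and-paste, it then behaves almost the same way when both bits are $1$ (Lemma~\ref{l_plant}).

It remains to bound the effect of one coordinate of $s$ on a long adaptive process, and two observations do that. First, Alice's message $j$ tells about her input only that $x\in A_j$, so the rectangle of a transcript does not depend on $s$. Second, in each round the messages of Alice and Bob have the same distribution. The effect of $s(i)$ on the virtual inputs therefore equals its effect on the real ones, and the latter telescopes to $O(q)$ in relative entropy, however many rounds there are.

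With two-sided error or several proofs, the first observation is no longer true. We restore it by making the virtual inputs public. The price is that they must be sparse enough to avoid $i$, which lowers the exponent from $1/2$ to $1/3$.

\section{The $\UAM$-complexity of $\Disj$}

Our first lemma says that if the virtual inputs reveal little about the true rectangle, then they keep hitting the same few rectangles.

\begin{lemma}\label{l_sample}
Let $\cR$ have ambiguity $T$, and let $X,Y$ be independent random sets that are always disjoint. Let $X_1,\dots,X_m$ be copies of $X$ and $Y_1,\dots,Y_m$ be copies of $Y$, all $2m+2$ variables being independent. Put
\[
J_0=J(X,Y),\qquad U=\big(J(X,Y_k)\big)_{k=1}^m,\qquad V=\big(J(X_k,Y)\big)_{k=1}^m .
\]
Then
\[
\Pr\big[(J_0,U)\text{ contains more than $T$ distinct elements of }[K]\big]
\le\sqrt{m\cdot\big(I(J_0;U)+I(J_0;V)\big)} .
\]
\end{lemma}

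\begin{proof}
Let $P$ and $Q$ be the distributions of $(J_0,U)$ and $(J_0,V)$. Each entry of either tuple has the same distribution $p$. Write $U=(J_1,\dots,J_m)$. The tuple $(J_0,\dots,J_m)$ is exchangeable, so
\[
\KL\big(P\,\|\,p^{m+1}\big)=\sum_{k=1}^mI(J_k;J_0,\dots,J_{k-1})
=\sum_{k=1}^mI(J_0;J_1,\dots,J_k)\le m\cdot I(J_0;U).
\]
Likewise, $\KL(Q\,\|\,p^{m+1})\le m\cdot I(J_0;V)$. By Pinsker's inequality, the triangle inequality and $\sqrt{u/2}+\sqrt{v/2}\le\sqrt{u+v}$,
\[
\|P-Q\|\le\sqrt{m\cdot\big(I(J_0;U)+I(J_0;V)\big)} .
\]

Consider a tuple that is in the support of both $P$ and $Q$, and let $L$ be the set of its entries other than $\bot$. Some $x$ in the support of $X$ belongs to $A_j$ for all $j\in L$, and some $y$ in the support of $Y$ belongs to $B_j$ for all $j\in L$. As $X$ and $Y$ are independent, $(x,y)$ is a disjoint pair, and so $|L|\le T$.

Hence the set of tuples in the support of $P$ that have $|L|>T$ has probability $0$ under $Q$. Its probability under $P$ is therefore at most $\|P-Q\|$.
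\end{proof}

Next we state what is required of the search procedure. Call a pair $(x,y)$ \emph{legal} for $s$ if $x$ has no element with $s(i)=\sb$ and $y$ has no element with $s(i)=\sa$. For $s\in\cS_*$, a legal pair may intersect at the $*$.

\begin{definition}[Search scheme]\label{d_scheme}
A \emph{search scheme} consists of a finite set of transcripts $h$, a rectangle $\cA_h\times\cB_h$ for each of them, and a randomised protocol $\Pi_s$ for each $s\in\cS\cup\cS_*$. The rectangles do not depend on $s$.

There must be weights $w_s(h)\ge0$ such that, on every legal input $(x,y)$, the protocol $\Pi_s$ produces $h$ with probability $w_s(h)$ if $(x,y)\in\cA_h\times\cB_h$, and with probability $0$ otherwise. The protocol may abort, but not on the support of $\mu_s\times\nu_s$.

A transcript is \emph{certifying} if $\cA_h\times\cB_h\subseteq F$.
\end{definition}

When $\Pi_s$ is run on $(X,Y)\sim\mu_s\times\nu_s$, its transcript $H$ has the distribution
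\begin{equation}\label{e_P}
P_s(h)=w_s(h)\cdot\mu_s(\cA_h)\cdot\nu_s(\cB_h).
\end{equation}

\begin{lemma}\label{l_plant}
Suppose that a search scheme has the following properties:
\begin{enumerate}
\item[(i)] for every $s\in\cS$, the transcript $H\sim P_s$ is certifying with probability at least $(\mu_s\times\nu_s)(F)-\delta$;
\item[(ii)] for every $s\in\cS$, running $\Pi_s$ on $(X,Y)\sim\mu_s\times\nu_s$ gives $I(X,Y;H)\le\Delta$;
\item[(iii)] for every $s\in\cS_*$, both $\|P_s-P_{s^\sa}\|$ and $\|P_s-P_{s^\sb}\|$ are at most $\eta$.
\end{enumerate}
Then
\[
\lambda_1(F)\ge\lambda_0(F)-\delta-3\eta-2\sqrt{\frac{2\Delta}{qn}} .
\]
\end{lemma}

\begin{proof}
Fix $s\in\cS_*$, and let $i$ be the position of its $*$. For $(X,Y)\sim\mu_s\times\nu_s$ put
\begin{align*}
u_0(h)&=\Pr[X\in\cA_h], & u_1(h)&=\Pr[X\cup\{i\}\in\cA_h],\\
v_0(h)&=\Pr[Y\in\cB_h], & v_1(h)&=\Pr[Y\cup\{i\}\in\cB_h].
\end{align*}
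Let $f=\max\{0,1-u_1/u_0\}$ and $g=\max\{0,1-v_1/v_0\}$, taking the value $0$ when the denominator vanishes.

The planted pair $(X\cup\{i\},Y\cup\{i\})$ is legal for $s$. On this input $\Pi_s$ produces $h$ with probability
\[
w_s(h)\,u_1(h)\,v_1(h)\ \ge\ P_s(h)\big(1-f(h)\big)\big(1-g(h)\big)\ \ge\ P_s(h)\big(1-f(h)-g(h)\big).
\]
A certifying transcript can only be produced on an input from $F$. Let $C$ be the set of such transcripts, and let $\pi_s$ be the probability that the planted pair is in $F$. Summing over $C$ and then applying (iii) three times, we get
\begin{equation}\label{e_pi}
\pi_s\ \ge\ P_s(C)-\E_{P_s}[f]-\E_{P_s}[g]
\ \ge\ \frac{P_{s^\sa}(C)+P_{s^\sb}(C)}2-\E_{P_{s^\sa}}[f]-\E_{P_{s^\sb}}[g]-3\eta .
\end{equation}

To bound the term with $f$, run $\Pi_{s^\sa}$ on $\mu_{s^\sa}\times\nu_{s^\sa}$, and note that $\nu_{s^\sa}=\nu_s$. Conditioned on $X(i)=z$, the transcript has the distribution $P^z=w_{s^\sa}\cdot u_z\cdot v_0$, and $P_{s^\sa}=(1-q)P^0+qP^1$. Let $\tau=\|P^0-P^1\|$. We have $P^1(h)\le P^0(h)$ wherever $f(h)>0$, and therefore
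\[
\E_{P_{s^\sa}}[f]\le\sum_hP^0(h)f(h)=\sum_h\max\{0,P^0(h)-P^1(h)\}=\tau .
\]
By Pinsker's inequality and $q\le1/2$,
\begin{align*}
I(X(i);H)&=(1-q)\,\KL(P^0\,\|\,P_{s^\sa})+q\,\KL(P^1\,\|\,P_{s^\sa})\\
&\ge2(1-q)q^2\tau^2+2q(1-q)^2\tau^2=2q(1-q)\tau^2\ge q\tau^2 .
\end{align*}

Now let $s\in\cS_*$ be uniformly random. Then $(s^\sa,i)$ is uniform over the $n2^{n-1}$ pairs $(s',i)\in\cS\times[n]$ with $s'(i)=\sa$. For every $s'\in\cS$ the bits of $X\sim\mu_{s'}$ are independent, so $\sum_iI(X(i);H)\le\Delta$ by (ii) and Claim~\ref{c_info}(c). The average of $I(X(i);H)$ is thus at most $2\Delta/n$, and by concavity the average of $\tau$ is at most $\sqrt{2\Delta/(qn)}$. The term with $g$ is bounded in the same way.

Finally, a random one of $s^\sa$ and $s^\sb$ is uniform in $\cS$. By (i), the first term on the right of \eqref{e_pi} has average at least $\lambda_0(F)-\delta$. The average of $\pi_s$ is $\lambda_1(F)$, which completes the proof.
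\end{proof}

We can now state the main result.

\begin{theorem}\label{t_uam}
Let $\cR$ be a family of cost $c$ such that every disjoint pair belongs to exactly one of its rectangles. Suppose that $\theta=(c^2/n)^{1/6}$ is at most $1/13$, and let $q=\theta^2$. Then
\[
\lambda_1(F)\ge1-13\,\theta .
\]
\end{theorem}

\begin{corollary}\label{c_uam}
$\UAM(\Disj)\ge\sqrt n/26^3$. In particular, $\coNP\not\subseteq\UAM$.
\end{corollary}

\begin{proof}
Consider a $\UAM$-protocol of cost $c$. Every family in its support covers each disjoint pair exactly once. If $\theta\le1/13$, then averaging Theorem~\ref{t_uam} over these families gives $1/2\ge1-13\theta$. So in any case $\theta\ge1/26$, which is the claimed bound. The separation follows, as an intersection has a $\lceil\log_2n\rceil$-bit proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_uam}]
Let $r=\lceil c/\theta^2\rceil\le2c/\theta^2$. On a legal input $(x,y)$, the protocol $\Pi_s$ starts with $\cA_0=\cB_0=\{0,1\}^n$. In round $\ell=1,\dots,r$ it does the following:
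\begin{itemize}
\item Alice privately draws $Y'\sim\nu_s(\,\cdot\mid\cB_{\ell-1})$ and announces $j_\ell=J(x,Y')$;
\item Bob privately draws $X'\sim\mu_s(\,\cdot\mid\cA_{\ell-1})$ and announces $k_\ell=J(X',y)$;
\item the players put $\cA_\ell=\cA_{\ell-1}\cap A_{j_\ell}$ and $\cB_\ell=\cB_{\ell-1}\cap B_{k_\ell}$.
\end{itemize}
The protocol aborts if it has to condition on a set of measure $0$. After the last round Bob announces $r$ bits, saying for each $\ell$ whether $y\in B_{j_\ell}$. For the resulting transcript $h$, let $\cA_h=\cA_r$, and let $\cB_h$ consist of those $y\in\cB_r$ that agree with the final bits. If one of these bits is positive, then $\cA_h\times\cB_h$ lies inside some $A_{j_\ell}\times B_{j_\ell}$, so $h$ is certifying.

Let us check that this is a search scheme. Since $(x,y)$ is legal, the pair $(x,Y')$ is disjoint, and so it lies in exactly one rectangle. Hence Alice announces $j$ with probability $\nu_s(B_j\mid\cB_{\ell-1})$ if $x\in A_j$, and with probability $0$ otherwise. The same applies to Bob. Definition~\ref{d_scheme} therefore holds with
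\begin{equation}\label{e_w}
w_s(h)=\prod_{\ell=1}^r\nu_s(B_{j_\ell}\mid\cB_{\ell-1})\cdot\mu_s(A_{k_\ell}\mid\cA_{\ell-1}),
\end{equation}
read as $0$ if a factor is undefined. An input from the support of $\mu_s\times\nu_s$ stays inside $\cA_\ell\times\cB_\ell$, so it causes no abort.

The same product form holds for every prefix of the transcript. Let $H_\ell$ denote the first $\ell$ rounds. If $(X,Y)\sim\mu_s\times\nu_s$, then
\begin{equation}\label{e_post}
\text{conditioned on }H_{\ell-1},\qquad
(X,Y)\sim\mu_s(\,\cdot\mid\cA_{\ell-1})\times\nu_s(\,\cdot\mid\cB_{\ell-1}).
\end{equation}
So the virtual inputs of round $\ell$ are independent copies of the real ones. We now verify the conditions of Lemma~\ref{l_plant}.

\smallskip
\emph{Condition (i).} Let $J_0=J(X,Y)$. By the chain rule,
\[
\sum_{\ell=1}^rI(J_0;j_\ell,k_\ell\mid H_{\ell-1})=I(J_0;H_r)\le\ln K\le c .
\]
Choose $\ell$ whose term is at most $c/r$. By \eqref{e_post}, Lemma~\ref{l_sample} applies with $m=T=1$ under each value of $H_{\ell-1}$. Averaging and using concavity,
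\[
\Pr[j_\ell\ne J_0]\le\sqrt{I(J_0;j_\ell\mid H_{\ell-1})+I(J_0;k_\ell\mid H_{\ell-1})}\le\sqrt{2c/r}\le\sqrt2\,\theta .
\]
If $j_\ell=J_0$, then $Y\in B_{j_\ell}$ and the transcript is certifying. So we may take $\delta=\sqrt2\,\theta$.

\smallskip
\emph{Condition (ii).} There are at most $K^{2r}2^r$ transcripts, so we may take $\Delta=3rc\le6c^2/\theta^2$.

\smallskip
\emph{Condition (iii).} Let $s\in\cS_*$, and write $\mu=\mu_s$ and $\mu'=\mu_{s^\sa}$. Then $\nu_{s^\sa}=\nu_s$, and $\mu'(A)\ge(1-q)\mu(A)$ for every set $A$. Define
\[
\rho_\ell(j)=\frac{\mu(A_j\mid\cA_{\ell-1})}{\mu'(A_j\mid\cA_{\ell-1})},
\]
which depends only on $j$ and $H_{\ell-1}$. By \eqref{e_P} and \eqref{e_w}, whenever $P_s(h)>0$ we have
\begin{equation}\label{e_ratio}
\ln\frac{P_s(h)}{P_{s^\sa}(h)}=\ln\frac{\mu(\cA_h)}{\mu'(\cA_h)}+\sum_{\ell=1}^r\ln\rho_\ell(k_\ell).
\end{equation}
The first term is at most $\ln\frac1{1-q}$. As for the sum, \eqref{e_post} shows that under $P_s$, given $H_{\ell-1}$, the indices $j_\ell=J(X,Y')$ and $k_\ell=J(X',Y)$ have the same distribution. We may therefore replace Bob's indices by Alice's, and then the sum telescopes:
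\[
\E_{P_s}\Big[\sum_{\ell=1}^r\ln\rho_\ell(k_\ell)\Big]
=\E_{P_s}\Big[\sum_{\ell=1}^r\ln\rho_\ell(j_\ell)\Big]
=\E_{P_s}\Big[\ln\frac{\mu(\cA_r)}{\mu'(\cA_r)}\Big]\le\ln\frac1{1-q}.
\]
Thus $\KL(P_s\,\|\,P_{s^\sa})\le2\ln\frac1{1-q}\le4q$, and $\|P_s-P_{s^\sa}\|\le\sqrt{2q}$.

For $s^\sb$ we exchange the roles of the players. The first term of \eqref{e_ratio} becomes $\ln(\nu_s(\cB_h)/\nu_{s^\sb}(\cB_h))$, and the telescoped sum becomes $\ln(\nu_s(\cB_r)/\nu_{s^\sb}(\cB_r))$. Both are again at most $\ln\frac1{1-q}$. So we may take $\eta=\sqrt2\,\theta$.

\smallskip
As $\lambda_0(F)=1$ and $c^2/n=\theta^6$, Lemma~\ref{l_plant} gives
\[
\lambda_1(F)\ge1-4\sqrt2\,\theta-2\sqrt{\frac{12c^2}{\theta^4n}}
=1-\big(4\sqrt2+2\sqrt{12}\big)\theta\ge1-13\,\theta .\qedhere
\]
\end{proof}

\section{Two-sided error and several proofs}

We now allow a disjoint pair to have no proof, or up to $T$ of them.

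\begin{theorem}\label{t_few}
Suppose that $\theta=(c^3T^4/n)^{1/11}$ is at most $1/55$. There is a value of $q$, depending only on $n$, $c$ and $T$, such that every family of cost $c$ and ambiguity $T$ satisfies
\[
\lambda_1(F)\ge\lambda_0(F)-55\,\theta .
\]
\end{theorem}

\begin{corollary}\label{c_few}
If an $\AM$-protocol for $\Disj$ has cost $c$, ambiguity $T$, completeness $\kappa$ and soundness error $\sigma<\kappa$, then
\[
c^3\,T^4\ge\Big(\frac{\kappa-\sigma}{55}\Big)^{11}\cdot n .
\]
\end{corollary}

\begin{proof}
We have to show that $55\theta\ge\kappa-\sigma$. This is clear if $\theta>1/55$. Otherwise, averaging Theorem~\ref{t_few} over the coins of the protocol gives $\sigma\ge\kappa-55\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_few}]
Let
\[
m=\lceil T/\theta\rceil,\qquad r=\lceil mc/\theta^2\rceil,\qquad t=rm,\qquad q=\theta/t .
\]
Then $q\le1/2$ and $t\le2m^2c/\theta^2\le8T^2c/\theta^4$.

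The protocol $\Pi_s$ starts with $\cA_0=\cB_0=\{0,1\}^n$. In round $\ell=1,\dots,r$ it does the following:
\begin{itemize}
\item the virtual inputs $X_{\ell,1},\dots,X_{\ell,m}\sim\mu_s(\,\cdot\mid\cA_{\ell-1})$ and $Y_{\ell,1},\dots,Y_{\ell,m}\sim\nu_s(\,\cdot\mid\cB_{\ell-1})$ are drawn independently, using public coins, and are written into the transcript;
\item Alice announces $U_\ell=(J(x,Y_{\ell,k}))_{k=1}^m$ and Bob announces $V_\ell=(J(X_{\ell,k},y))_{k=1}^m$;
\item $\cA_\ell$ is the set of all $x'\in\cA_{\ell-1}$ on which Alice would have announced the same tuple, and $\cB_\ell$ is defined likewise for Bob.
\end{itemize}
Again the protocol aborts if it has to condition on a set of measure $0$. At the end, for every index $j\ne\bot$ announced by Alice, Bob says whether $y\in B_j$. Let $\cA_h=\cA_r$, and let $\cB_h$ consist of those $y\in\cB_r$ that agree with these bits. If one of the bits is positive, then $h$ is certifying.

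Given the virtual inputs, the announcements are functions of $x$ and of $y$ that do not depend on $s$. So this is a search scheme, with
\[
w_s(h)=\prod_{\ell=1}^r\prod_{k=1}^m\mu_s(X_{\ell,k}\mid\cA_{\ell-1})\cdot\nu_s(Y_{\ell,k}\mid\cB_{\ell-1}),
\]
and \eqref{e_post} holds as before. We verify the conditions of Lemma~\ref{l_plant}.

\smallskip
\emph{Condition (i).} Let $J_0=J(X,Y)$. Since $I(J_0;H_r)\le\ln(K+1)\le2c$, for some $\ell$ we have $I(J_0;H_\ell\mid H_{\ell-1})\le2c/r$. Both $U_\ell$ and $V_\ell$ are part of $H_\ell$. By Lemma~\ref{l_sample} and concavity, the tuple $(J_0,U_\ell)$ contains more than $T$ distinct elements of $[K]$ with probability at most
\[
\sqrt{4mc/r}\le2\theta .
\]

If the tuple contains at most $T$ distinct elements of $[K]$, then at most $T$ of its $m+1$ positions hold an element of $[K]$ that appears nowhere else in it. The tuple is exchangeable, so this happens at the position of $J_0$ with probability at most $T/(m+1)\le\theta$.

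Hence, with probability at least $\Pr[J_0\ne\bot]-3\theta$, the index $J_0$ is not $\bot$ and appears in $U_\ell$. In that case the transcript is certifying, so we may take $\delta=3\theta$.

\smallskip
\emph{Condition (ii).} Given $H_{\ell-1}$, the virtual inputs of round $\ell$ are independent of $(X,Y)$. By the chain rule only the announcements contribute to $I(X,Y;H)$, and so
\[
I(X,Y;H)\le2t\ln(K+1)+t\ln2\le4tc .
\]
We take $\Delta=4tc$.

\smallskip
\emph{Condition (iii).} Let $s\in\cS_*$ have its $*$ at $i$, and write $\mu=\mu_s$ and $\mu'=\mu_{s^\sa}$. If $x\in A$, $x(i)=0$ and $\mu'(x)>0$, then
\[
\mu'(x\mid A)=\frac{(1-q)\mu(x)}{\mu'(A)}\le\frac{\mu(x)}{\mu(A)}=\mu(x\mid A).
\]
Also $\nu_{s^\sa}=\nu_s$. Therefore $w_{s^\sa}(h)\le w_s(h)$ for every transcript in which no $X_{\ell,k}$ contains $i$. For such $h$, when $\Pi_{s^\sa}$ is run on $\mu'\times\nu_s$,
\[
\Pr[H=h\text{ and }X(i)=0]=w_{s^\sa}(h)\cdot(1-q)\mu(\cA_h)\cdot\nu_s(\cB_h)\le\min\{P_s(h),P_{s^\sa}(h)\}.
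\]
Summing over these $h$, we see that $\|P_s-P_{s^\sa}\|$ is at most the probability, in that run, that $X$ or some $X_{\ell,k}$ contains $i$.

By \eqref{e_post}, each $X_{\ell,k}$ is drawn from the conditional distribution of $X$, so its unconditional distribution is $\mu'$. The probability in question is thus at most $(t+1)q\le2\theta$. The case of $s^\sb$ is symmetric, and we may take $\eta=2\theta$.

\smallskip
Finally,
\[
\frac{2\Delta}{qn}=\frac{8t^2c}{\theta n}\le\frac{512\,T^4c^3}{\theta^9n}=512\,\theta^2 ,
\]
and Lemma~\ref{l_plant} gives
\[
\lambda_1(F)\ge\lambda_0(F)-3\theta-6\theta-2\sqrt{512}\,\theta\ge\lambda_0(F)-55\,\theta .\qedhere
\]
\end{proof}

\end{document}
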